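# Strong oracle optimality in a fixed number of steps: the sharp signal threshold for randomized local linear approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The local linear approximation (LLA) algorithm computes folded concave penalized estimators through a sequence of weighted $\ell_1$ fits. Fan, Xue and Zou (2014) proved that one step returns the oracle estimator once the initial value is accurate in the maximum norm. With a LASSO start, this requires the smallest of the $s$ nonzero coefficients to be $s^{1/2}$ times the noise level. The best known requirement for $T$ fits is $s^{1/(2T-2)}$. We lower it to $s^{1/(3T-4)}$. The penalty and the weights are the usual ones, but each early fit sees independent noise and a randomly rescaled signal. We prove a general theorem for convex losses with this structure and apply it to Gaussian linear regression. The new exponent is optimal over a broad class of reweighting schemes, even when the weights may depend on the true parameter. For the SCAD, it cannot be reached by tuning alone.

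## 1. Introduction

Folded concave penalties such as the SCAD [Fan and Li (2001)] and the MCP [C.-H. Zhang (2010)] remove the bias of the LASSO, at the price of a nonconvex optimization problem. The LLA algorithm [Zou and Li (2008)] replaces that problem by a sequence of convex ones. Fan, Xue and Zou (2014), hereafter FXZ, showed that it finds the oracle estimator and stays there with probability at least $1-\delta_0-\delta_1-\delta_2$.

The terms $\delta_1$ and $\delta_2$ concern only the oracle estimator. The costly term is $\delta_0$, the probability that the initial value is inaccurate in the maximum norm. Consider linear regression with $n$ observations, $p$ predictors, error variance $\sigma^2$ and $s$ nonzero coefficients of magnitude at least $b$. Put $\lambda_0=\sigma\sqrt{\log p/n}$. With a LASSO start, FXZ need $b\gtrsim s^{1/2}\lambda_0$.

Further iterations weaken this requirement [T. Zhang (2010), Huang and Zhang (2012)]. Under two-sided sparse eigenvalue bounds, the main theorem of T. Zhang (2013) shows that $T$ fits with the capped-$\ell_1$ penalty suffice when
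$$b\gtrsim s^{1/(2T-2)}\lambda_0. \tag{1}$$
Later work covers inexact solutions and other losses [Fan et al. (2018), Pan, Sun and Zhou (2021), Tan, Wang and Zhou (2022)], as well as weaker design conditions [Feng and Zhang (2019), Bi, Yang and Pan (2024)]. Path following and iterative thresholding reach $b\asymp\lambda_0$ with a growing number of iterations [C.-H. Zhang (2010), Ndaoud (2020)]. To our knowledge, (1) has not been improved for a given number of fits.

In this paper we show that, for each fixed $T\ge2$, the threshold in Gaussian regression is
$$b\asymp s^{1/(3T-4)}\lambda_0. \tag{2}$$

| Number of fits $T$ | 2 | 3 | 4 | 5 |
|---|---|---|---|---|
| Exponent in (1) | 1/2 | 1/4 | 1/6 | 1/8 |
| Exponent in (2) | 1/2 | 1/5 | 1/8 | 1/11 |

The gain has a simple source. Suppose $m$ true variables are penalized at level $\lambda$. The resulting bias can be as large as $b$ in about $m(\lambda/b)^2$ coordinates, and this count leads to (1). A true variable is missed, however, only if its bias cancels its coefficient to within about $\lambda$. When the signal is rescaled at random, the bias cannot follow it, so such a cancellation has probability of order $\lambda/b$. Section 2 turns this into a bound on $\delta_0$, Section 3 gives the applications, and Section 4 gives matching lower bounds.

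Several ingredients come from earlier work. Tracking the set of wrongly weighted variables is due to T. Zhang (2013). Independent data for successive stages appear in Wasserman and Roeder (2009), and we create such data by Gaussian data fission [Leiner et al. (2021), Neufeld et al. (2024)]. Meinshausen and Bühlmann (2010) randomize the LASSO weights for a different purpose. The rescaling of the signal and the resulting cubic bound appear to be new.

We write $\|\cdot\|$ for the Euclidean or spectral norm, $\|\cdot\|_{\max}$ and $\|\cdot\|_{\min}$ for the largest and smallest absolute entry, and $x_-=\max(-x,0)$.

## 2. Main results

Let $\beta^\star\in\mathbb R^p$ have support $\mathcal A$, with $s=|\mathcal A|\ge1$ and $b=\|\beta^\star_{\mathcal A}\|_{\min}$. Let $\ell_n$ be a convex loss with a unique minimizer $\hat\beta^{\rm oracle}$ among vectors supported on $\mathcal A$. We write $\nabla\ell_n(\hat\beta^{\rm oracle})$ for a subgradient that vanishes on $\mathcal A$.

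The penalty belongs to the class of FXZ, normalized so that $P'_\lambda(0)=\lambda$. Thus $P'_\lambda$ is nonincreasing, is at least $a_1\lambda$ on $[0,a_2\lambda]$, and vanishes on $[a\lambda,\infty)$. Here $0<a_1\le1$ and $0<a_2<a$ are fixed. Put $\alpha=\min\{a_1,a_2\}$, which is $1$ for the SCAD and $1-1/a$ for the MCP. We use the following form of Theorems 1 and 2 of FXZ.

**Proposition 1** (FXZ). *Let $b>(a+1)\bar\lambda$ and $\|\tilde\beta-\beta^\star\|_{\max}\le\min\{1,a_2\}\bar\lambda$. Suppose that $\|\nabla_{\mathcal A^c}\ell_n(\hat\beta^{\rm oracle})\|_{\max}<a_1\bar\lambda$ and $\|\hat\beta^{\rm oracle}_{\mathcal A}\|_{\min}>a\bar\lambda$. Then an LLA step with penalty $P_{\bar\lambda}$ maps both $\tilde\beta$ and $\hat\beta^{\rm oracle}$ to $\hat\beta^{\rm oracle}$.*

Fix $T\ge2$. The first $T-1$ fits use pilot losses $\ell^{(1)},\dots,\ell^{(T-1)}$ computed from the data.

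> **Algorithm 1** (Randomized LLA).
> 1. Set $\hat\beta^{(0)}=0$.
> 2. For $t=1,\dots,T-1$, set $w^{(t)}_j=P'_\lambda(|\hat\beta^{(t-1)}_j|)$ and let $\hat\beta^{(t)}$ minimize $\ell^{(t)}(\beta)+\sum_jw^{(t)}_j|\beta_j|$.
> 3. Set $w^{(T)}_j=P'_{\rho\lambda}(|\hat\beta^{(T-1)}_j|)$ and let $\hat\beta^{(T)}$ minimize $\ell_n(\beta)+\sum_jw^{(T)}_j|\beta_j|$.

The pilot losses are assumed to satisfy two conditions.

**(A1)** $\ell^{(t)}(\beta)=L_t(\beta-u_t\beta^\star)$. The random functions $L_1,\dots,L_{T-1}$ and the numbers $u_1,\dots,u_{T-2}$ are mutually independent. These $u_t$ are uniform on $[1/2,1]$, and $u_{T-1}=1$.

**(C1)** Each $L=L_t$ is convex and differentiable. For a constant $\phi\ge1$, every set $J$ with $|J|\le15\phi^4s/\alpha^2$, and all $x,\tilde x$ supported on $J$,
$$\{\nabla L(x)-\nabla L(\tilde x)\}'(x-\tilde x)\ge\phi^{-1}\|x-\tilde x\|^2,\qquad \|\nabla_JL(x)-\nabla_JL(\tilde x)\|\le\phi\|x-\tilde x\|.$$

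In regression, (A1) asks for responses $u_tX\beta^\star+e_t$ in which the law of $e_t$ does not depend on $u_t$. Section 3 constructs them without knowledge of $\beta^\star$.

For $w\in[0,\lambda]^p$, let $F=\{j\notin\mathcal A:w_j<\alpha\lambda\}$ and $S=\mathcal A\cup F$. Call $w$ *proper* if $|F|\le4\phi^2s/\alpha^2$. For proper $w$, define
$$\theta=\arg\min_{x:\,x_{S^c}=0}\Big\{L(x)+\sum_{j\in F}w_j|x_j|\Big\}. \tag{3}$$
Call $L$ *regular at $w$* if $\|\theta\|_{\max}\le\alpha\lambda/2$ and $\|\nabla_{S^c}L(\theta)\|_{\max}\le\alpha\lambda/2$. When $F$ is empty, $\theta$ is the error of an oracle estimator, so this extends the regularity condition of FXZ.

Our first theorem is deterministic and describes one step.

**Theorem 1.** *Let $L$ satisfy (C1) and be regular at a proper $w$. Let $b\ge6a\lambda$ and $m=\#\{j\in\mathcal A:w_j>0\}$. For each $u\in[1/2,1]$, the function $L(\beta-u\beta^\star)+\sum_jw_j|\beta_j|$ has a unique minimizer $\hat\beta(u)$, and the following hold.*

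*(a) The weights $P'_\lambda(|\hat\beta_j(u)|)$ are proper, and $\|\hat\beta(u)-u\beta^\star\|_{\max}\le\alpha\lambda/2+\phi\lambda\sqrt m$.*

*(b) The count $m(u)=\#\{j\in\mathcal A:|\hat\beta_j(u)|<a\lambda\}$ satisfies*
$$2\int_{1/2}^1m(u)\,du\le768(a+1)\phi^3\Big(\frac\lambda b\Big)^3m.$$

Iterating Theorem 1 gives the main result. Define
$$\delta_1=\Pr\big(\|\nabla_{\mathcal A^c}\ell_n(\hat\beta^{\rm oracle})\|_{\max}\ge a_1\rho\lambda\big),\qquad \delta_2=\Pr\big(\|\hat\beta^{\rm oracle}_{\mathcal A}\|_{\min}\le a\rho\lambda\big).$$
Let $\delta_3$ be the supremum, over $t$ and nonrandom proper $w$, of the probability that $L_t$ is not regular at $w$.

**Theorem 2.** *Assume (A1), (C1) and*

**(A0)** *$b>(a+1)\rho\lambda$ with $\rho\ge6$.*

*Then $\hat\beta^{(T)}=\hat\beta^{\rm oracle}$, and this is a fixed point of step 3, with probability at least*
$$1-s\Big(\frac{10\phi}{\alpha\rho}\Big)^{3T-4}-\delta_1-\delta_2-(T-1)\delta_3.$$

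**Remark 1.** The bound has no term for an initial estimator, and $\rho$ need only be a large multiple of $s^{1/(3T-4)}$. The shape of the penalty is not restricted by the curvature of the loss, so the SCAD with $a=3.7$ is allowed for every $\phi$. Only the tuning of the last step involves $s$.

## 3. Theoretical examples

In both examples $\ell_n(\beta)=\|y-X\beta\|^2/(2n)$, and we assume:

**(A2)** $y=X\beta^\star+\varepsilon$, with $X$ fixed and $\varepsilon\sim N(0,\sigma^2I)$.

**(C2)** $\phi^{-1}\|x\|^2\le\|Xx\|^2/n\le\phi\|x\|^2$ whenever $x$ has at most $15\phi^4s/\alpha^2$ nonzero entries.

Condition (C2) is the sparse Riesz condition of Zhang and Huang (2008). It is of the same type as the condition behind (1).

### 3.1. Sparse linear regression with known variance

Put $K=T-1$. Draw $u_t$ as in (A1), and independent standard normal vectors $\zeta_t,\tilde\zeta_t\in\mathbb R^n$ for $t\le K$. With $\bar\zeta=K^{-1}\sum_t\zeta_t$, set
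$$y_t=u_t\{y+\sigma\sqrt K(\zeta_t-\bar\zeta)\}+\sigma\sqrt{K(1-u_t^2)}\,\tilde\zeta_t,\qquad \ell^{(t)}(\beta)=\frac{\|y_t-X\beta\|^2}{2n}.$$
For $T=2$ we have $y_1=y$, and Algorithm 1 is the LASSO followed by one LLA step, as in FXZ.

**Theorem 3.** *Under (A0), (A2) and (C2), the conclusion of Theorem 2 holds with probability at least*
$$1-s\Big(\frac{10\phi}{\alpha\rho}\Big)^{3T-4}-2Tp\exp\Big(-\frac{n\alpha^2\lambda^2}{8\phi T\sigma^2}\Big).$$

For fixed $T$, we may take $\lambda\asymp\lambda_0$, which gives the upper bound in (2).

### 3.2. Sparse linear regression with unknown variance

Suppose we know only a bound $\bar\sigma\ge\sigma$. Assume that the rows split into $T-1$ blocks of equal size, each satisfying (C2) with its own size in place of $n$. Let $y_{[t]}$ be the response in block $t$. Take $\ell^{(t)}$ to be the least squares loss on that block with response $u_ty_{[t]}+\sqrt{V_t}\,\zeta_t$. Here $V_t$ is uniform on $[0,\bar\sigma^2]$, $\zeta_t$ is standard normal, and all draws are independent.

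**Theorem 4.** *Under (A0), (A2) and the block condition above, the conclusion of Theorem 2 holds with probability at least*
$$1-s\Big(\frac{13\phi}{\alpha\rho}\Big)^{3T-4}-2Tp\exp\Big(-\frac{n\alpha^2\lambda^2}{16\phi T\bar\sigma^2}\Big).$$

**Remark 2.** The improvement over (1) has two costs. We verify (A1) only for Gaussian errors, whereas (1) allows sub-Gaussian errors. Also, the first error term in Theorems 3 and 4 decays only polynomially in $\rho$.

## 4. Lower bounds

Assume (A2). A *$T$-step scheme* starts from $\hat\beta^{(0)}=0$ and computes
$$\hat\beta^{(t)}\in\arg\min_\beta\Big\{\frac1{2n}\|y_t-X\beta\|^2+\sum_jw_j^{(t)}|\beta_j|\Big\},\qquad t=1,\dots,T,$$
with finite nonnegative weights. The last response is $y_T=y$. For $t<T$ we allow $y_t=u_tX\beta^\star+e_t$, where $u_t\in[1/2,1]$, $e_t\sim N(0,\sigma_t^2I)$ and $\sigma_t\le\bar\sigma$. No independence is assumed.

Write $\lambda_t=\|w^{(t)}\|_{\max}$. For $\tau>0$, the scheme is *$(\tau,a_1)$-admissible* if:

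**(W1)** $w_j^{(t)}\ge\max\{\tau,a_1\lambda_t\}$ whenever $|\hat\beta_j^{(t-1)}|\le\tau$;

**(W2)** $w_j^{(T)}\le w_k^{(T)}$ whenever $|\hat\beta_j^{(T-1)}|>|\hat\beta_k^{(T-1)}|$.

The weights are otherwise arbitrary and may depend on the data and on $\beta^\star$. The class contains LLA with any penalty from Section 2 and any penalty levels of at least $\tau/\alpha$. In particular it contains the algorithm of Section 3.1 when $\alpha\lambda\ge\tau$.

Let $n,p\ge2s$. A *test problem with signal $b$* consists of an $n\times2s$ matrix $X_0$ and a vector $\beta^\star$. The eigenvalues of $X_0'X_0/n$ lie in $[4/5,4/3]$. The vector has $s$ nonzero entries, all equal to $b$ and all among the first $2s$ coordinates. The design is $X=(X_0,X_1)$, where $X_1$ is any matrix with $X_0'X_1=0$.

**Theorem 5.** *Let $\tau\le b\le a_1\tau s^{1/(3T-4)}/50$. There is a test problem with signal $b$ on which, with probability at least $1-4Ts\exp\{-n\tau^2/(32\bar\sigma^2)\}$, every $(\tau,a_1)$-admissible choice of weights gives $\hat\beta^{(T)}\ne\hat\beta^{\rm oracle}$.*

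Theorems 3 and 5 match up to constants.

**Corollary 1.** *Fix $\phi\ge2$ and the penalty. Put $\tau=8\sqrt T\lambda_0$ and $b_T=\tau s^{1/(3T-4)}$. There are constants $c,C>0$, not depending on $n,p,s$ or $T$, such that the following hold.*

*(a) Let $x\ge1$ and $b>Cxb_T$. A $(\tau,a_1)$-admissible scheme finds the oracle estimator on every design satisfying (C2), with probability at least $1-x^{-(3T-4)}-2Tp^{-7}$.*

*(b) Let $\tau\le b\le cb_T$, $p\ge2s$ and $n\ge Cs\log p$. On some problem satisfying (C2), every $(\tau,a_1)$-admissible scheme with $\bar\sigma^2\le T\sigma^2$ finds it with probability at most $2T/p$.*

For (a), take $\lambda=\sqrt\phi\,\tau/\alpha$ and $\rho=10x\phi s^{1/(3T-4)}/\alpha$ in Theorem 3. For (b), take $X_1$ to be a suitably scaled Gaussian matrix in the orthogonal complement of $X_0$. It satisfies (C2) with positive probability when $n\ge Cs\log p$ [Baraniuk et al. (2008)].

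The last theorem explains why the response is perturbed. It applies to the SCAD and the capped-$\ell_1$ penalty, which give all small coefficients the full weight.

**Theorem 6.** *Let $y_t=y$ for all $t$, and let $\tau\le b\le s^{1/(2T-2)}\sigma/(300\sqrt n)$. There is a test problem with signal $b$ on which, with probability at least $1-6s\exp\{-n\tau^2/(32\sigma^2)\}$, every $(\tau,1)$-admissible choice of weights gives $\hat\beta^{(T)}\ne\hat\beta^{\rm oracle}$.*

So for these penalties, neither cross-validation nor randomization over admissible levels improves (1) by more than a factor of order $\sqrt{\log p}$.

**Remark 3.** The floor $\tau$ in (W1) cannot simply be dropped. If $p\le n$ and $X$ is well conditioned, zero weights give least squares, which is already accurate in the maximum norm. We do not treat weights below the floor when $p>n$. When $T$ grows, we also leave open whether the factor $\sqrt T$ in Corollary 1(a) can be removed.

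## 5. Technical proofs

### 5.1. Proof of Theorem 1

Put $\eta=\alpha\lambda/2$, so that $\eta\le a\lambda/2\le b/12$. Let $M=\{j\in\mathcal A:w_j>0\}$ and $g^o=-\nabla L(\theta)$. By (3) and regularity, $g^o_{\mathcal A}=0$, $g_j^o\in w_j\partial|\theta_j|$ for $j\in F$, and $|g^o_j|\le\eta$ for $j\notin S$.

Put $k=\lfloor4\phi^4s/\alpha^2\rfloor$. Every index set used below has at most $|S|+2k+2\le15\phi^4s/\alpha^2$ elements, so (C1) applies to it.

*Sparsity and part (a).* The counting argument here follows Zhang and Huang (2008). Fix $u$. Let $\hat\beta$ minimize the objective among vectors with at most $k+1$ nonzero entries outside $S$. It exists because this is a finite family of strongly convex problems. Set
$$g=-\nabla L(\hat\beta-u\beta^\star),\qquad h=\hat\beta-u\beta^\star-\theta,\qquad W=S\cup\operatorname{supp}(\hat\beta).$$
Then $g_j\in w_j\partial|\hat\beta_j|$ for $j\in W$. The product $(g_j^o-g_j)h_j$ is

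- at most $\lambda|h_j|$ on $M$, and zero on $\mathcal A\setminus M$;
- nonpositive on $F$, by monotonicity of the subdifferential;
- at most $(\eta-\alpha\lambda)|h_j|\le0$ outside $S$.

Hence $\phi^{-1}\|h\|^2\le\lambda\sqrt m\|h\|$, that is,
$$\|h\|\le\phi\lambda\sqrt m. \tag{4}$$

The set $\mathcal N=\{j\notin S:|g_j|\ge w_j\}$ contains $W\setminus S$, and $|g_j-g_j^o|\ge\eta$ on $\mathcal N$. Suppose it had $k+1$ elements. Applying (C1) to their union with $W$ would give $(k+1)\eta^2\le\phi^2\|h\|^2\le\phi^4\lambda^2s$, contrary to the definition of $k$. So $|\mathcal N|\le k$.

Any single coordinate of $\hat\beta$ can therefore be varied without violating the constraint. It follows that $g_j\in w_j\partial|\hat\beta_j|$ for all $j$, so $\hat\beta$ is a global minimizer. By convexity, the objective at any $\beta$ exceeds the minimum by at least $\sum_j(w_j|\beta_j|-g_j\beta_j)$. Every minimizer is thus supported on $S\cup\mathcal N$, where the objective is strongly convex. This proves uniqueness.

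The error bound in (a) follows from (4) and $\|\theta\|_{\max}\le\eta$. If $j\notin\mathcal A$ has new weight below $\alpha\lambda$, then $|\hat\beta_j|>\alpha\lambda$ and so $|h_j|>\eta$. By (4), there are at most $4\phi^2s/\alpha^2$ such indices. This proves (a).

*The bias moves slowly.* We now write $g(u)$ and $h(u)$, and define
$$D(u)=\sum_{j\in\mathcal A}\{w_j|\beta_j^\star|-g_j(u)\beta_j^\star\}\ge0.$$
This is a Bregman distance of the penalty, a device also used to study regularization paths by Osher et al. (2016).

The $j$th term vanishes if $\hat\beta_j(u)\beta_j^\star>0$. Otherwise $|h_j(u)|\ge|\beta_j^\star|/2-\eta\ge|\beta_j^\star|/4$, and the term is at most $2\lambda|\beta_j^\star|\le32\lambda h_j(u)^2/b$. By (4),
$$D(u)\le32\phi^2\lambda^3m/b. \tag{5}$$

Let $u<\tilde u$ and $d=h(\tilde u)-h(u)$. Monotonicity of the subdifferential of the penalty gives
$$\{g(\tilde u)-g(u)\}'\{(\tilde u-u)\beta^\star+d\}\ge0.$$
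Combining this with (C1),
$$\phi^{-1}\|d\|^2\le\{g(u)-g(\tilde u)\}'d\le(\tilde u-u)\{D(u)-D(\tilde u)\}.$$
By (C1) again, $D(u)-D(\tilde u)\le\phi\|d\|\|\beta^\star\|$. So $h$ and $D$ are Lipschitz, and their derivatives satisfy $\|\dot h\|^2\le-\phi\dot D$ almost everywhere. With $q_j=\int_{1/2}^1\dot h_j^2\,du$, (5) yields
$$\sum_jq_j\le32\phi^3\lambda^3m/b. \tag{6}$$

*Part (b).* Fix $j\in\mathcal A$ and let $I_j=\{u\in[1/2,1]:|\hat\beta_j(u)|<a\lambda\}$. Recall that $\hat\beta_j(u)=u\beta_j^\star+\theta_j+h_j(u)$. If two points of $I_j$ are at distance $r$, the Cauchy–Schwarz inequality gives
$$rb\le2a\lambda+\sqrt{rq_j}\le2a\lambda+\frac{rb}2+\frac{q_j}{2b}.$$
So the Lebesgue measure of $I_j$ is at most $4a\lambda/b+q_j/b^2$.

If $I_j$ contains a point $u$, then $|h_j(u)|\ge b/2-a\lambda-\eta\ge b/4$. Also $h_j(u)^2\le2h_j(1/2)^2+q_j$. Hence $1\le16\{2h_j(1/2)^2+q_j\}/b^2$. Multiply the term $4a\lambda/b$ by this quantity and use $64a\lambda/b\le11$. Whether or not $I_j$ is empty, we obtain
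$$|I_j|\le\frac{128a\lambda\,h_j(1/2)^2}{b^3}+\frac{12q_j}{b^2}.$$
Summing over $j$ and applying (4) and (6),
$$\int_{1/2}^1m(u)\,du\le(128a\phi^2+384\phi^3)(\lambda/b)^3m,$$
which proves (b). ∎

### 5.2. Proof of Theorem 2

Let $m_t=\#\{j\in\mathcal A:w_j^{(t)}>0\}$, so that $m_1=s$. Let $\mathcal G_t$ be the event that, for each $i\le t$, $w^{(i)}$ is proper and $L_i$ is regular at $w^{(i)}$. Let $\mathcal G_0$ be the whole space.

The vector $w^{(1)}$ is proper. On $\mathcal G_{t-1}$, Theorem 1(a) shows that $w^{(t)}$ is proper. Both $\mathcal G_{t-1}$ and $w^{(t)}$ are determined by $(L_i,u_i)_{i<t}$, which is independent of $L_t$. Therefore $\Pr(\mathcal G_{T-1}^c)\le(T-1)\delta_3$.

For $t\le T-2$, condition on $(L_i,u_i)_{i<t}$ and on $L_t$. This fixes $w^{(t)}$ and $\mathcal G_t$, and leaves $u_t$ uniform. Theorem 1(b) and (A0) give
$$\mathbb E[m_{t+1}1_{\mathcal G_t}]\le(10\phi/\rho)^3\,\mathbb E[m_t1_{\mathcal G_{t-1}}]. \tag{7}$$
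Thus $\mathbb E[m_{T-1}1_{\mathcal G_{T-2}}]\le s(10\phi/\rho)^{3T-6}$.

On $\mathcal G_{T-1}$, Theorem 1(a) with $u=1$ gives $\|\hat\beta^{(T-1)}-\beta^\star\|_{\max}\le\alpha\rho\lambda$ unless $m_{T-1}>\{\alpha\rho/(2\phi)\}^2$. By Markov's inequality, this exception has probability at most
$$s\Big(\frac{10\phi}\rho\Big)^{3T-6}\Big(\frac{2\phi}{\alpha\rho}\Big)^2\le s\Big(\frac{10\phi}{\alpha\rho}\Big)^{3T-4}.$$
Since $\alpha\le\min\{1,a_2\}$, Proposition 1 with $\bar\lambda=\rho\lambda$ completes the proof. ∎

### 5.3. Proof of Theorem 3

The vectors $\varepsilon+\sigma\sqrt K(\zeta_t-\bar\zeta)$ are jointly Gaussian. Each has covariance $K\sigma^2I$, and their cross-covariances are $\sigma^2I-\sigma^2I=0$. Given $(u_t)$, the vectors $e_t=y_t-u_tX\beta^\star$ are therefore independent $N(0,K\sigma^2I)$. This law does not depend on $(u_t)$. So (A1) holds with $L_t(x)=\|e_t-Xx\|^2/(2n)$, and (C2) implies (C1).

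Fix a proper $w$, and regard $\theta$ in (3) as a function of $e=e_t$. Monotonicity of the subdifferential gives
$$\|X\theta(e)-X\theta(\tilde e)\|^2\le(e-\tilde e)'\{X\theta(e)-X\theta(\tilde e)\}.$$
Hence both $X\theta(e)$ and $e-X\theta(e)$ are $1$-Lipschitz, a property exploited by Bellec and Tsybakov (2017). By (C2), each coordinate of $\theta(e)$ and of $X'\{e-X\theta(e)\}/n$ is $\sqrt{\phi/n}$-Lipschitz. These coordinates are odd functions of $e$, so they have mean zero.

A $c$-Lipschitz function of a standard normal vector deviates from its mean by more than $x$ with probability at most $2\exp\{-x^2/(2c^2)\}$ [Boucheron, Lugosi and Massart (2013), Theorem 5.6]. A union bound over the $p$ relevant coordinates gives
$$\delta_3\le2p\exp\{-n\alpha^2\lambda^2/(8\phi T\sigma^2)\}.$$

Now take $F=\emptyset$ and $e=\varepsilon$, so that $\theta=\hat\beta^{\rm oracle}-\beta^\star$. We have $\alpha\lambda/2<a_1\rho\lambda$ and $b-\alpha\lambda/2>a\rho\lambda$. The same union bound therefore applies to $\delta_1+\delta_2$, and Theorem 2 gives the result. ∎

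### 5.4. Proof of Theorem 4

The noise at step $t$ can be written as $\sqrt{\omega_t}\,\xi_t$. Here $\omega_t=u_t^2\sigma^2+V_t\le2\bar\sigma^2$, and $\xi_t$ is standard normal and independent of $(u_t,\omega_t)$. The function $L_t$ depends only on $(\omega_t,\xi_t)$, and the pairs $(L_t,u_t)$ are independent over $t$.

For $t\le T-2$, the density of $(u_t,\omega_t)$ is at most twice the uniform density on $[1/2,1]\times[0,2\bar\sigma^2]$. Under that uniform law, $u_t$ is uniform and independent of $L_t$. So (7) holds with an extra factor $2$, which is absorbed by replacing $10$ with $13$. This is the only place where Section 5.2 uses the independence of $u_t$ and $L_t$.

The full design inherits (C2) from its blocks. The bounds of Section 5.3 apply conditionally on $\omega_t$, with variance at most $2\bar\sigma^2$ and block size at least $n/T$. ∎

### 5.5. A common framework for Theorems 5 and 6

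Put $R=b/\tau\ge1$, $\kappa=1/100$ and $\mu_0=4R/a_1$. We choose $X_0$ so that $X_0'X_0/n=(I+B)^{-1}$, where $B$ is symmetric with zero diagonal and $\|B\|\le1/4$.

The matrix $B$ is built from disjoint *groups* of coordinates. A group is *true* if it lies in $\mathcal A$ and *null* if it lies outside $\mathcal A$. *Linking $C$ to $H$ with multiplier $\mu$* sets $B_{jk}=B_{kj}=\mu/|H|$ for $j\in C$ and $k\in H$. All other entries are zero. In the orthonormal system of normalized group indicators, this link is the entry $\mu\sqrt{|C|/|H|}$.

In both constructions the true groups are arranged in levels $0,\dots,T-2$. Each group at level $T-2$ has its own null singleton, linked to it with multiplier $\mu_0$ and involved in no other link. Isolated coordinates bring the totals to $s$ true and $s$ null coordinates. At least one isolated coordinate will be true.

Since $X_0'X_1=0$, each fit separates, and we need only the first $2s$ coordinates. At a step $t<T$, put
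$$z=(X_0'X_0)^{-1}X_0'y_t,\qquad g=(I+B)^{-1}(z-\hat\beta^{(t)}),\qquad v=z-Bg.$$
Then $v=\hat\beta^{(t)}+g$, and the optimality conditions say that $g_j$ is the projection of $v_j$ onto $[-w_j^{(t)},w_j^{(t)}]$. In particular,
$$|v_j|=|\hat\beta^{(t)}_j|+|g_j|.$$
Let $\gamma_H$ be the average of $g$ over a group $H$. A link of $C$ to $H$ contributes $\mu\gamma_H$ to $Bg$ on $C$, and $\mu(|C|/|H|)\gamma_C$ on $H$.

Let $\mathcal E$ be the event that $\|z-u_t\beta^\star\|_{\max}\le\tau/4$ at every step $t<T$. Since $I+B$ has unit diagonal, each step violates this with probability at most $4s\exp\{-n\tau^2/(32\bar\sigma^2)\}$. Call a group *small* at step $t$ if $|\hat\beta_j^{(t)}|\le\tau$ for all its members.

**Lemma 1.** *On $\mathcal E$, the following hold for every admissible choice of weights.*

*(a) Suppose a true group $G$ is small at step $t-1$ but not at step $t<T$. Then at step $t$ the $g_j$, $j\in G$, have a common sign and magnitude at least $\max\{\tau,a_1\lambda_t\}$.*

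*(b) Suppose that, whenever a true group at level $d<T-2$ is small at step $t-1$ with $t<T$, some true group at level at most $d+1$ is small at step $t$. Then $\hat\beta^{(T)}\ne\hat\beta^{\rm oracle}$, outside a null event that does not depend on the weights.*

*Proof.* (a) By (W1), all weights on $G$ are at least $\underline w=\max\{\tau,a_1\lambda_t\}$. Some $j\in G$ has $|v_j|>\underline w+\tau$. The entries of $v$ on $G$ differ by at most $\tau/2$. So they all have one sign and exceed $\underline w$ in magnitude, which gives the claim.

(b) Almost surely, the oracle estimator is nonzero on all of $\mathcal A$, and its gradient is nonzero at every null column of $X_0$. Step $T$ can then return it only if
$$w_j^{(T)}=0\ \text{ for all }j\in\mathcal A,\qquad w_k^{(T)}>0\ \text{ for all null columns $k$ of }X_0. \tag{8}$$

The group at level $0$ is small at step $0$. By induction, some true group $G$ is small at step $T-2$. If any true group is small at step $T-1$, then (W1) contradicts (8).

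Otherwise $G$ is at level $T-2$, and part (a) applies to it at step $T-1$. Its null singleton then has a coefficient of magnitude at least
$$\mu_0a_1\lambda_{T-1}-\tau/4-\lambda_{T-1}\ge3b-\tau/4,$$
because $\lambda_{T-1}\ge\tau$. An isolated true coordinate has magnitude at most $b+\tau/4$, which is smaller. Now (W2) contradicts (8). ∎

### 5.6. Proof of Theorem 5

*Construction.* Let $\mathcal M$ consist of the numbers $\pm R\{1+1/(4R)\}^{-i}$ for $i=0,1,\dots$, stopping at the first $i$ for which the magnitude is at most $1/8$. The magnitudes lie in $[1/10,R]$ and sum to at most $2R(4R+1)\le10R^2$. Hence $|\mathcal M|\le100R^2$.

If $u\in[1/2,1]$ and $\tau\le|\gamma|\le4b$, then $ub/|\gamma|\in[1/8,R]$. Therefore
$$|ub-\mu\gamma|\le b/(4R)=\tau/4\quad\text{for some }\mu\in\mathcal M. \tag{9}$$

Put $Q=\lceil1000R^3\rceil$ and $m_0=\lceil100\mu_0^2\rceil$. The groups form a rooted tree in which a true group at level $d$ has $m_0Q^{T-2-d}$ members. If $d<T-2$, the group has one true child for each $\mu\in\mathcal M$, linked to it with multiplier $\mu$. If $d=T-2$, its only child is its null singleton.

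Since $|\mathcal M|\le Q/10$, the number of true coordinates in the tree is at most
$$\tfrac{10}9m_0Q^{T-2}<(50R/a_1)^{3T-4}\le s.$$
There are fewer null coordinates than true ones.

Write $\mu_C$ for the multiplier linking $C$ to its parent. Summing over the children $C$ of any true group $H$ gives
$$\sum_C\mu_C^2\frac{|C|}{|H|}\le\kappa,\qquad\sum_C|\mu_C|\frac{|C|}{|H|}\le\frac\kappa R. \tag{10}$$
Each group has at most one parent. So the parent-to-child part of $B$ has orthogonal columns in the system of group indicators, and $\|B\|\le2\sqrt\kappa<1/4$.

*Effect of the children.* Work on $\mathcal E$ at a step $t<T$. For $j\in H$,
$$v_j=z_j-\mu_H\gamma_{{\rm parent}(H)}-f_H,\qquad f_H=\sum_C\mu_C\frac{|C|}{|H|}\gamma_C,$$
where the parent term is absent at the root. We claim that
$$|f_H|\le2\kappa(|\gamma_H|+\tau). \tag{11}$$
This is trivial for the singletons. If it holds for a child $C$ of $H$, then
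$$|\gamma_C|\le b+\tau/4+|\mu_C||\gamma_H|+2\kappa(|\gamma_C|+\tau).$$
Thus $|\gamma_C|\le2(b+|\mu_C||\gamma_H|)$. Summing over the children and using (10) proves (11) for $H$.

*Propagation.* Let $G$, at level $d<T-2$, be small at step $t-1$ but not at step $t$. By Lemma 1(a), $|\gamma_G|\ge\tau$. Let $H$ be the first group on the path from the root to $G$ with $|\gamma_H|\ge\tau$. Its parent term is at most $R\tau=b$, so
$$|\gamma_H|\le2b+\tau/4+2\kappa(|\gamma_H|+\tau).$$
Hence $|\gamma_H|\le4b$.

By (9), $H$ has a true child $C$ with $|u_tb-\mu_C\gamma_H|\le\tau/4$. By (11), the number $V=\max_{j\in C}|v_j|$ satisfies $V\le\tau/2+2\kappa(V+\tau)$. So $V<\tau$, and $C$ is small at step $t$. Its level is at most $d+1$, and Lemma 1(b) completes the proof. ∎

### 5.7. Proof of Theorem 6

*Construction.* Here $a_1=1$, and $z$ is the same at every step. We may assume $\tau\ge2\sigma/\sqrt n$, since the probability bound is trivial otherwise. Put
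$$\nu=\frac\sigma{\sqrt{2\pi n}}\le\frac\tau5,\qquad\mu=\frac b\nu\ge\mu_0,\qquad Q=\lceil100\mu^2\rceil.$$

Take true groups $G_0,\dots,G_{T-2}$, one at each level, and null groups $F_0,\dots,F_{T-3}$. Their sizes are
$$|G_{T-2}|=Q,\qquad|F_d|=Q|G_{d+1}|,\qquad|G_d|=100|F_d|.$$
Link $F_d$ to $G_d$ with multiplier $-1$. Link $G_{d+1}$ to $G_d$ with multiplier $\mu$, and to $F_d$ with multiplier $-\mu$.

In the system of group indicators, every absolute row sum of $B$ is at most $2\sqrt\kappa+2\kappa<1/4$. The number of true coordinates used is less than $(100Q)^{T-1}\le(300b\sqrt n/\sigma)^{2T-2}\le s$, and fewer null ones are used.

On $F_d$, the $z_k$ are independent $N(0,\sigma^2/n)$. The average of $(z_k)_-$ over $F_d$ has mean $\nu$ and is a $1/(10\mu)$-Lipschitz function of them. By Gaussian concentration, with the probability stated in the theorem, $\mathcal E$ holds and
$$\Big|\frac\mu{|F_d|}\sum_{k\in F_d}(z_k)_--b\Big|\le\frac\tau4\quad\text{for all }d. \tag{12}$$
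We work on this event.

*The groups $F_d$ stay small.* They are small at step $0$. Suppose they are small at step $t-1$, so that their weights at step $t$ equal $\lambda_t\ge\tau$. Write
$$\gamma_d=\gamma_{G_d},\qquad\Delta_d=\gamma_d-\gamma_{F_d},\qquad\Gamma=\max_d|\gamma_d|\le\lambda_t.$$
For $k\in F_d$ and $j\in G_d$, with $\Delta_{-1}=0$,
$$v_k=\gamma_d+x_k,\qquad x_k=z_k+\frac\mu Q\gamma_{d+1},\qquad v_j=z_j-\mu\Delta_{d-1}-f_d.$$
Here $f_d=\kappa\{-\gamma_{F_d}+(\mu/Q)\gamma_{d+1}\}$ for $d<T-2$, and $f_{T-2}$ is the contribution of the singleton.

Since $\gamma_d\in[-\lambda_t,\lambda_t]$, both $|\hat\beta_k^{(t)}|$ and $|g_k-\gamma_d|$ are at most $|x_k|\le\tau/4+\kappa\Gamma/\mu$. For every $d$, including $d=T-2$, it follows that
$$|f_d|\le\kappa(|\gamma_d|+\tau/4+2\kappa\Gamma/\mu).$$
Substituting these bounds into the formula for $v_j$ gives
$$\Gamma\le b+\tau/4+\mu\tau/4+\kappa\tau/4+3\kappa\Gamma.$$
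As $b\le\mu\tau/5$ and $\mu\ge5$, we get $\Gamma\le\mu\tau$. Therefore $|x_k|\le\tau/2$, so each $F_d$ is small at step $t$. Moreover, $|f_d|\le\kappa(|\gamma_d|+\tau)$.

*Propagation.* For $k\in F_d$, projection onto $[-\lambda_t,\lambda_t]$ gives $\gamma_d-g_k\le(x_k)_-$, with equality when $\gamma_d=\lambda_t$. By (12),
$$\mu\Delta_d-b\le\tau/4+\kappa|\gamma_{d+1}|,$$
and the same bound holds for $|\mu\Delta_d-b|$ when $\gamma_d=\lambda_t$. Consequently, for every $d$ and $j\in G_d$,
$$v_j\ge-\tau/2-\kappa(2|\gamma_d|+\tau)>-\lambda_t.$$

Let $G_d$, with $d<T-2$, be small at step $t-1$ but not at step $t$. Lemma 1(a) gives $\gamma_d=\pm\lambda_t$, and the last display rules out the negative sign. Then $V=\max_{j\in G_{d+1}}|v_j|$ satisfies $V\le\tau/2+\kappa(2V+\tau)$. So $V<\tau$, and $G_{d+1}$ is small at step $t$. Lemma 1(b) completes the proof. ∎
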